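# Concave functions and positive linear maps: a rank–trace criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be a positive linear map from a matrix algebra to the $d$-by-$d$ matrices. If $\Phi$ is a sum of expansive congruences, theorems of Bourin–Lee and of Bourin give
$$\|f(|\Phi(N)|)\|\le\|\Phi(f(|N|))\|$$
for normal $N$, non-negative concave $f$ and symmetric norms. Bourin asked which positive maps have this property. We prove that they are exactly the maps such that $d\le\operatorname{Tr}\Phi(I)$ and $\operatorname{rank}\Phi(P)\le\operatorname{Tr}\Phi(P)$ for every rank one projection $P$. We also answer the question separately for each Schatten norm and each Ky Fan norm, and we find the best constant for an arbitrary positive map. For 2-positive maps, a Cauchy–Schwarz form of the inequality holds without normality. For the Ky Fan norms, the characterization extends to infinite dimensions.

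*Mathematics Subject Classification:* 15A60, 47A30.

## 1. Introduction

Jensen's inequality describes how a concave function behaves under an average. Under a sum, or a multiplication by a scalar $z\ge1$, the inequality goes the other way. For matrices, the averages are the unital positive linear maps. This paper identifies the positive maps that play the opposite role. Section 2 reviews the known examples and the problem they raise. Section 3 contains the general theorem, its proof and its consequences.

We write $\mathbb M_d$ for the $d$-by-$d$ complex matrices, and $\mathcal A$ for a finite direct sum of full matrix algebras, viewed as block diagonal matrices. A linear map $\Phi:\mathcal A\to\mathbb M_d$ is *positive* if it preserves positive semidefiniteness. It is *2-positive* if it also does so when applied entrywise to 2-by-2 matrices over $\mathcal A$. A *symmetric* norm is a unitarily invariant one, and $|X|=(X^*X)^{1/2}$. A square matrix $Z$ is *expansive* if $Z^*Z\ge I$, or equivalently $ZZ^*\ge I$. A *concave function* always means a concave $f:[0,\infty)\to[0,\infty)$; such a function is non-decreasing.

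The main consequence of Section 3 is the following.

**Theorem 1.1.** *Let $\Phi:\mathcal A\to\mathbb M_d$ be a positive linear map. The inequality*
$$\|f(|\Phi(N)|)\|\le\|\Phi(f(|N|))\| \tag{1}$$
*holds for all normal $N\in\mathcal A$, all concave functions $f$ and all symmetric norms if and only if*
$$\operatorname{rank}\Phi(P)\le\operatorname{Tr}\Phi(P)\ \text{ for all rank one projections }P\in\mathcal A,\qquad\text{and}\qquad d\le\operatorname{Tr}\Phi(I). \tag{2}$$
*If $\Phi$ is 2-positive and satisfies (2), then for every $X\in\mathcal A$, and the same functions and norms,*
$$\|f(|\Phi(X)|)\|^2\le\|\Phi(f(|X|))\|\;\|\Phi(f(|X^*|))\|. \tag{3}$$
*If only functions with $f(0)=0$ are considered, both statements hold with the second condition of (2) omitted.*

For instance, let $\Phi(A_1\oplus\cdots\oplus A_m)=\sum Z_i^*A_iZ_i$ with expansive $Z_i$. Then $\Phi(I)\ge I$, and each $\Phi(P)$ has rank one and trace at least one. So Theorem 1.1 contains the main theorem of Bourin and Lee [7] and its extension to normal matrices by Bourin [6].

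## 2. Two norm inequalities and a problem

For $A,B\ge0$ and a concave function $f$, every symmetric norm satisfies
$$\|f(A+B)\|\le\|f(A)+f(B)\|.$$
This is a theorem of Bourin and Uchiyama [8]. It was preceded by the trace norm case (Rotfel'd [11]), the operator concave case (Ando and Zhan [1]) and the operator norm case (Kosem [9]). Bourin [4] proved the companion inequality $\|f(Z^*AZ)\|\le\|Z^*f(A)Z\|$ for expansive $Z$. Bourin and Lee [7, Theorem 3.1] then merged the two results.

**Theorem 2.1.** *If the $A_i$ are positive, the $Z_i$ are expansive and $f$ is a concave function, then every symmetric norm satisfies*
$$\Big\|f\Big(\sum Z_i^*A_iZ_i\Big)\Big\|\le\Big\|\sum Z_i^*f(A_i)Z_i\Big\|.$$

Bourin [6, Theorem 3.3] later weakened the assumption on the $A_i$.

**Theorem 2.2.** *If the $A_i$ are normal, the $Z_i$ are expansive and $f$ is a concave function, then every symmetric norm satisfies*
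$$\Big\|f\Big(\Big|\sum Z_i^*A_iZ_i\Big|\Big)\Big\|\le\Big\|\sum Z_i^*f(|A_i|)Z_i\Big\|.$$

For non-normal summands a constant is needed, even when all $Z_i=I$. Li [10] recently showed that, for plain sums and Schatten norms, the best constant over all concave functions equals the best constant for $f(t)=t$.

Right after Theorem 2.2, Bourin [6] posed the problem of characterizing the positive linear maps that satisfy (1). The question for positive arguments appears in [5]. To our knowledge both have remained open. Theorems 1.1 and 3.1 show that they have the same answer, namely (2).

This class is strictly larger than the class of sums of expansive congruences. Take $0<\varepsilon<1/\sqrt2$ and let $\Phi(A)=Z_1^*AZ_1+Z_2^*AZ_2$ on $\mathbb M_2$, where
$$Z_1=\sqrt2\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix},\qquad Z_2=\sqrt{2-2\varepsilon^2}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Since $Z_1Z_1^*+Z_2Z_2^*=2I$, this map doubles the trace, so (2) holds. But $\Phi(I)$ has the eigenvalue $2\varepsilon^2<1$, so $\Phi$ cannot be written as a sum of expansive congruences. The proof in [7] applies Hansen's operator inequality to each expansive congruence, and therefore does not cover such a map. We will count ranks instead.

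## 3. General result and proof

Let $s_1(X)\ge s_2(X)\ge\cdots$ be the singular values of $X\in\mathbb M_d$, with $s_j(X)=0$ for $j>d$. For $1\le p<\infty$ and $1\le k\le d$, set
$$\|X\|_{p,k}=\Big(\sum_{j=1}^k s_j(X)^p\Big)^{1/p}.$$
These are the Ky Fan norms when $p=1$ and the Schatten norms when $k=d$. For $B\ge0$, let $\operatorname{supp}B$ be the projection onto the range of $B$.

**Theorem 3.1.** *Let $\Phi:\mathcal A\to\mathbb M_d$ be a positive linear map, and fix one norm $\|\cdot\|=\|\cdot\|_{p,k}$. The following are equivalent.*

*(a) Inequality (1) holds for all normal $N\in\mathcal A$ and all concave functions $f$.*

*(b) Inequality (1) holds for all positive $N\in\mathcal A$ and all concave functions $f$.*

*(c) $\|\operatorname{supp}\Phi(P)\|\le\|\Phi(P)\|$ for all rank one projections $P\in\mathcal A$, and $\|I\|\le\|\Phi(I)\|$.*

*If $\Phi$ is 2-positive, they are also equivalent to:*

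*(d) Inequality (3) holds for all $X\in\mathcal A$ and all concave functions $f$.*

*If only functions with $f(0)=0$ are considered, the same equivalences hold with the second condition of (c) omitted.*

Reduction to piecewise linear functions is a standard device in this subject [7, 8]. We also borrow three ideas from Li's treatment of Schatten norms [10]:

- the decomposition of $f^p$ in Step 3;
- the low rank estimate, a truncated form of which is used in Step 4;
- the use of the Lieb–Thirring inequality in Step 5.

The main additions are the criterion (c) and Step 6, which passes from a trace to the $k$ largest eigenvalues.

With $p$ fixed, write $\sigma_j(X)=\sum_{l\le j}s_l(X)^p$ and $\sigma_0(X)=0$. Note that $\sigma_j(X)/j$ is non-increasing in $j\ge1$. We use four standard facts; see [3], and also [2] for the third.

1) If $\operatorname{rank}(X-Y)\le r$, then $s_{j+r}(X)\le s_j(Y)$ for all $j\ge1$. If $0\le X\le Y$, then $s_j(X)\le s_j(Y)$.

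2) If $\begin{pmatrix}B&M\\M^*&C\end{pmatrix}\ge0$, then $M=B^{1/2}WC^{1/2}$ for a contraction $W$. Hence $\operatorname{rank}M\le\operatorname{rank}B$. By Horn's inequality for singular values of products,
$$\sigma_j(M)\le\sum_{l\le j}s_l(B)^{p/2}s_l(C)^{p/2}\le\sqrt{\sigma_j(B)\sigma_j(C)}.$$

3) (Lieb–Thirring) If $X,Y\ge0$ and $p\ge1$, then $\operatorname{Tr}(X^{1/2}YX^{1/2})^p\le\operatorname{Tr}X^pY^p$.

4) If $X,Y\ge0$ and $\|X\|_{1,k}\le\|Y\|_{1,k}$ for all $k$, then $\|g(X)\|\le\|g(Y)\|$ for every symmetric norm and every non-decreasing convex $g:[0,\infty)\to[0,\infty)$. The case $g(t)=t$ is Ky Fan's principle.

**Proof of Theorem 3.1.** Clearly (d) implies (a), and (a) implies (b). Step 1 shows that (b) implies (c). Steps 2–6 derive (a) and (d) from (c).

**Step 1. Necessity.** Let $P$ be a projection and let $f(t)=\min\{t/\varepsilon,1\}$. For small $\varepsilon>0$ we have $f(P)=P$ and $f(\Phi(P))=\operatorname{supp}\Phi(P)$. So (b) gives the first condition of (c), using only functions that vanish at $0$. The function $f=1$ gives the second condition.

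**Step 2. Reduction to block matrices.** We will prove the following claim.

*Let $f$ be a concave function. For $1\le i\le m$, let $B_i,C_i,M_i\in\mathbb M_d$ and integers $r_i\ge0$ satisfy:*

*(i) $\begin{pmatrix}B_i&M_i\\M_i^*&C_i\end{pmatrix}\ge0$;*

*(ii) $B_i$ and $C_i$ have rank at most $r_i$, and both $\sigma_k(B_i)$ and $\sigma_k(C_i)$ are at least $\min\{k,r_i\}$;*

*(iii) either $f(0)=0$, or both $\sigma_k(\sum B_i)$ and $\sigma_k(\sum C_i)$ are at least $k$.*

*Then, for all scalars $a_i\ge0$,*
$$\sigma_k\Big(f\Big(\Big|\sum a_iM_i\Big|\Big)\Big)^2\le\sigma_k\Big(\sum f(a_i)B_i\Big)\,\sigma_k\Big(\sum f(a_i)C_i\Big). \tag{4}$$

Let us check that the claim suffices. Condition (c) reads
$$\sigma_k(\Phi(P))\ge\min\{k,\operatorname{rank}\Phi(P)\},\qquad\sigma_k(\Phi(I))\ge k.$$
A normal $N\in\mathcal A$ can be written $N=\sum a_i\omega_iP_i$, where $a_i\ge0$, $|\omega_i|=1$, and the $P_i\in\mathcal A$ are rank one projections with sum $I$. Take $B_i=C_i=\Phi(P_i)$, $M_i=\omega_iB_i$ and $r_i=\operatorname{rank}B_i$. Then (i)–(iii) hold, and (4) is (1). This gives (a).

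For (d), consider one summand $\mathbb M_n$ of $\mathcal A$. Let $r$ be the largest rank of $\Phi(hh^*)$ for $h\in\mathbb C^n$. The minors of $\Phi(hh^*)$ are polynomials in the real and imaginary parts of $h$, so the rank equals $r$ on a dense set of unit vectors. By (c) and continuity,
$$\sigma_k(\Phi(hh^*))\ge\min\{k,r\}\quad\text{for every unit vector }h\in\mathbb C^n. \tag{5}$$
A singular value decomposition in each summand gives $X=\sum a_iu_iv_i^*$. Here the unit vectors $u_i,v_i$ belong to the same summand, and $\sum u_iu_i^*=\sum v_iv_i^*=I$. Take
$$B_i=\Phi(u_iu_i^*),\qquad C_i=\Phi(v_iv_i^*),\qquad M_i=\Phi(u_iv_i^*),$$
and let $r_i$ be the number $r$ attached to that summand. Then (i) follows from 2-positivity, (ii) from (5), and (iii) from $\sum B_i=\sum C_i=\Phi(I)$. Now (4) is (3).

**Step 3. Reduction of the function.** We first show that $\varphi(y)=f(y^{1/p})^p$ is concave on $[0,\infty)$. Given $x_0>0$, there are $\alpha,\beta\ge0$ with $f(x)\le\alpha+\beta x$ for all $x\ge0$, with equality at $x_0$. The function $(\alpha+\beta y^{1/p})^p$ is concave, because its derivative $\beta(\alpha y^{-1/p}+\beta)^{p-1}$ is non-increasing. Thus at each point of $(0,\infty)$ the function $\varphi$ is touched by a concave majorant, and so $\varphi$ is concave.

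Inequality (4) involves the values of $f$ at finitely many points only, which lie in some set $\{0<t_1<\cdots<t_L\}$. Interpolate $\varphi$ linearly at $0,t_1^p,\dots,t_L^p$, and extend it by a constant beyond $t_L^p$. The result is concave and non-decreasing. Hence we may assume that
$$f(x)^p=c_0+\sum_{l=1}^Lc_l\min\{x,t_l\}^p,\qquad c_0=f(0)^p,\quad c_l\ge0,\quad t_l>0. \tag{6}$$
We prove (4) for every $f$ of this form and all $a_i\ge0$. Such an $f$ is continuous, so we may perturb and reorder the $a_i$ to have $a_1>\cdots>a_m>0$. We may also assume $f\ne0$, so that every $f(a_i)$ is positive.

**Step 4. Separating the two factors.** Put $M=\sum a_iM_i$. For $t>0$, define
$$\rho(t)=\min\Big\{k,\sum_{a_i>t}r_i\Big\},\qquad M(t)=\sum_{a_i\le t}a_iM_i,\qquad S(t)=\sum_{a_i\le t}a_iB_i,$$
$$K(t)=\rho(t)\,t^p+\sigma_{k-\rho(t)}(S(t)).$$
Define $K'(t)$ in the same way, with $C_i$ in place of $B_i$. We have
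$$\sum_{j=1}^k\min\{s_j(M),t\}^p\le\rho(t)\,t^p+\sigma_{k-\rho(t)}(M(t))\le\sqrt{K(t)K'(t)}. \tag{7}$$
The first inequality is trivial if $\rho(t)=k$. Otherwise $M-M(t)$ has rank at most $\rho(t)$; we bound the first $\rho(t)$ terms by $t^p$ and the others by Fact 1. The second inequality follows from Fact 2 and the Cauchy–Schwarz inequality.

By (6), (7) and the Cauchy–Schwarz inequality again,
$$\sigma_k(f(|M|))^2\le\Big(kc_0+\sum_{l\ge1}c_lK(t_l)\Big)\Big(kc_0+\sum_{l\ge1}c_lK'(t_l)\Big).$$
The assumptions on the $B_i$ and on the $C_i$ are the same. So it remains to prove
$$kc_0+\sum_{l\ge1}c_lK(t_l)\le\sigma_k(T),\qquad\text{where }T=\sum f(a_i)B_i. \tag{8}$$

**Step 5. A trace estimate, and the case $\sum r_i\le k$.** There are weights $w_i\ge0$ such that
$$\operatorname{Tr}\Big(\sum x_iB_i\Big)^p\le\sum w_ix_i^p\ \text{ for all }x_i\ge0,\qquad\text{and}\qquad\operatorname{Tr}T^p=\sum w_if(a_i)^p. \tag{9}$$
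To see this, let $G$ be the block row with entries $(f(a_i)B_i)^{1/2}$, and let $D=\bigoplus(x_i/f(a_i))I$. By Fact 3,
$$\operatorname{Tr}\Big(\sum x_iB_i\Big)^p=\operatorname{Tr}(GDG^*)^p=\operatorname{Tr}(D^{1/2}G^*GD^{1/2})^p\le\operatorname{Tr}D^p(G^*G)^p,$$
with equality when $D=I$. So we can take for $w_i$ the trace of the $i$-th diagonal block of $(G^*G)^p$, divided by $f(a_i)^p$.

Applying (9) to a coordinate vector gives $w_i\ge\operatorname{Tr}B_i^p$. By (ii), it follows that $w_i\ge r_i$ whenever $r_i\le k$. Applying (9) to $S(t)$ as well, we obtain
$$\rho(t)\,t^p+\operatorname{Tr}S(t)^p\le\sum_iw_i\min\{a_i,t\}^p\qquad\text{whenever }\sum_{a_i>t}r_i\le k. \tag{10}$$

Suppose now that $\sum r_i\le k$. Then (10) applies to every $t>0$, and its left side is at least $K(t)$. If $c_0>0$, then (iii) and (9) give $k\le\operatorname{Tr}(\sum B_i)^p\le\sum w_i$. Therefore
$$kc_0+\sum_{l\ge1}c_lK(t_l)\le\sum_iw_if(a_i)^p=\operatorname{Tr}T^p.$$
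Since $\operatorname{rank}T\le k$, this is (8).

**Step 6. The case $\sum r_i>k$.** Choose $q$ with
$$r_1+\cdots+r_{q-1}\le k<r_1+\cdots+r_q,$$
and put $b=a_q$. We first check that
$$K(t)=kt^p\quad(0<t<b),\qquad K(b)\ge kb^p. \tag{11}$$
The equality holds because $\rho(t)=k$ for $t<b$. For the inequality, let $j=k-\rho(b)$ and $k'=\min\{k,r_q\}$, so that $0\le j\le k'$ and $k'\ge1$. By (ii), $\sigma_{k'}(B_q)=\sigma_k(B_q)\ge k'$, and hence $\sigma_j(B_q)\ge j$. Since $S(b)\ge bB_q$, we get $K(b)\ge(k-j)b^p+jb^p=kb^p$.

Now modify (6). Replace the constant $c_0$ by $c_0b^{-p}\min\{x,b\}^p$. Replace each term with $t_l<b$ by $c_l(t_l/b)^p\min\{x,b\}^p$. This does not increase $f$, so it does not increase the right side of (8). By (11), it does not decrease the left side. It therefore suffices to prove (8) when $c_0=0$ and every $t_l\ge b$. We assume this, and take $T$ and the weights $w_i$ for this new function.

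Let $S=\sum a_iB_i$ and $\tau=\sum_{j>k}s_j(S)^p$. For $t\ge b$ we have $\rho(t)=\sum_{a_i>t}r_i\le k$, and $S-S(t)$ has rank at most $\rho(t)$. By Fact 1,
$$\tau\le\sum_{j>k-\rho(t)}s_j(S(t))^p.$$
Together with (10), this gives
$$K(t)+\tau\le\rho(t)\,t^p+\operatorname{Tr}S(t)^p\le\sum_iw_i\min\{a_i,t\}^p\qquad(t\ge b).$$
Take $t=t_l$, multiply by $c_l$ and sum. With $c=\sum_{l\ge1}c_l$, we get from (6) and (9)
$$\sum_{l\ge1}c_lK(t_l)\le\operatorname{Tr}T^p-c\tau.$$
Finally, $c_0=0$ implies $f(x)\le c^{1/p}x$, so $T\le c^{1/p}S$. By Fact 1, $\sum_{j>k}s_j(T)^p\le c\tau$, that is, $\operatorname{Tr}T^p-c\tau\le\sigma_k(T)$. This proves (8), and with it the theorem. $\square$

**Proof of Theorem 1.1.** Condition (2) is condition (c) for the trace norm, so it is necessary.

Conversely, suppose $B\ge0$ has rank $r$ with $1\le r\le\operatorname{Tr}B$, and let $j=\min\{k,r\}$. Then $\|B\|_{1,k}\ge(j/r)\operatorname{Tr}B\ge j$. Similarly, $\operatorname{Tr}\Phi(I)\ge d$ gives $\|\Phi(I)\|_{1,k}\ge k$. So each condition of (2) implies the corresponding condition of (c) for every Ky Fan norm. Theorem 3.1 and Fact 4 now give (1).

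For (3), let $U$ and $V$ be the diagonal matrices of the decreasingly ordered eigenvalues of $\Phi(f(|X|))$ and $\Phi(f(|X^*|))$. For all $\theta>0$ and all $k$, statement (d) gives
$$\|f(|\Phi(X)|)\|_{1,k}\le\sqrt{\|U\|_{1,k}\|V\|_{1,k}}\le\tfrac12\|\theta U+\theta^{-1}V\|_{1,k}.$$
By Fact 4, $\|f(|\Phi(X)|)\|\le\frac12(\theta\|U\|+\theta^{-1}\|V\|)$ for every symmetric norm. Taking the infimum over $\theta$ gives (3). $\square$

When the criterion fails, it still determines the best constant.

**Corollary 3.2.** *Let $\Phi:\mathcal A\to\mathbb M_d$ be a non-zero positive linear map, and let $\|\cdot\|=\|\cdot\|_{p,k}$. The least constant $\kappa$ such that*
$$\|f(|\Phi(N)|)\|\le\kappa\,\|\Phi(f(|N|))\|$$
*for all normal $N$ and all concave functions $f$ is*
$$\kappa=\max\left\{1,\ \frac{\|I\|}{\|\Phi(I)\|},\ \sup_P\frac{\|\operatorname{supp}\Phi(P)\|}{\|\Phi(P)\|}\right\}.$$
*Here $P$ runs over the rank one projections with $\Phi(P)\ne0$, and $\kappa=\infty$ means that no constant works. The value of $\kappa$ for the trace norm is the least constant valid for all symmetric norms at once.*

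**Proof.** The choice $f(t)=t$, $N=I$, and the functions of Step 1 show that no smaller constant works. If $\kappa<\infty$, the map $\kappa\Phi$ satisfies (c). Since $\kappa\ge1$ and $f$ is non-decreasing,
$$\|f(|\Phi(N)|)\|\le\|f(|\kappa\Phi(N)|)\|\le\kappa\|\Phi(f(|N|))\|.$$
For the last assertion, apply Theorem 1.1 to $\kappa\Phi$ in the same way. $\square$

On $\mathcal A=\mathbb M_n$ the criterion takes a simple form. Let $r(\Phi)$ be the largest rank of $\Phi(hh^*)$, and let $\Phi^*$ be the adjoint of $\Phi$ for the trace pairing. We have $\operatorname{Tr}\Phi(hh^*)=\langle h,\Phi^*(I)h\rangle$. By the density argument of Step 2, the first condition of (2) is therefore the single matrix inequality
$$\Phi^*(I)\ge r(\Phi)\,I. \tag{12}$$

For congruences, this means that expansivity is needed only on average.

**Corollary 3.3.** *Let $Z_{ij}\in\mathbb M_n$, for $1\le i\le m$ and $1\le j\le q$, satisfy $\frac1q\sum_jZ_{ij}Z_{ij}^*\ge I$ for each $i$. Then, for arbitrary $X_i\in\mathbb M_n$, all concave functions $f$ and all symmetric norms,*
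$$\Big\|f\Big(\Big|\sum_{i,j}Z_{ij}^*X_iZ_{ij}\Big|\Big)\Big\|^2\le\Big\|\sum_{i,j}Z_{ij}^*f(|X_i|)Z_{ij}\Big\|\,\Big\|\sum_{i,j}Z_{ij}^*f(|X_i^*|)Z_{ij}\Big\|.$$

**Proof.** The map $\Phi(\bigoplus X_i)=\sum_{i,j}Z_{ij}^*X_iZ_{ij}$ is 2-positive. Each $\Phi(P)$ has rank at most $q$ and trace at least $q$, and $\operatorname{Tr}\Phi(I)\ge n$. So (3) applies. $\square$

Theorems 2.1 and 2.2 are the case $q=1$ with positive, respectively normal, $X_i$. The next application concerns the Schur (entrywise) product.

**Corollary 3.4.** *Let $Z\in\mathbb M_n$ be positive and non-zero. The inequality*
$$\|f(|Z\circ N|)\|\le\|Z\circ f(|N|)\|$$
*holds for all normal $N$, all concave functions $f$ and all symmetric norms if and only if every diagonal entry of $Z$ is at least $\operatorname{rank}Z$.*

**Proof.** For $\Phi(X)=Z\circ X$ we have $\Phi(hh^*)=\operatorname{diag}(h)\,Z\operatorname{diag}(h)^*$. Thus $r(\Phi)=\operatorname{rank}Z$ and $\Phi^*(I)=Z\circ I$, and the stated condition is (12). It also implies $\operatorname{Tr}\Phi(I)=\operatorname{Tr}Z\ge n$. $\square$

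The inequality for convex functions in [7, Corollary 3.2] is governed by the same criterion.

**Corollary 3.5.** *Let $\Phi:\mathcal A\to\mathbb M_d$ be a positive linear map. The inequality*
$$\|\Phi(g(A))\|\le\|g(\Phi(A))\|$$
*holds for all $A\ge0$, all convex $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ and all symmetric norms if and only if $\operatorname{rank}\Phi(P)\le\operatorname{Tr}\Phi(P)$ for all rank one projections $P\in\mathcal A$.*

**Proof.** For sufficiency we pass to the inverse function, as in [7]. By adding $\varepsilon t$ to $g(t)$ and letting $\varepsilon\to0$ at the end, we may assume that $g$ is a bijection of $[0,\infty)$. Its inverse $f$ is concave and $f(0)=0$. Theorem 1.1 gives $\|f(\Phi(g(A)))\|\le\|\Phi(A)\|$ for all symmetric norms, and Fact 4 yields the result.

For necessity, take the trace norm, $A=P$ and $g(t)=\max\{t-a,0\}$ with $a>0$ small. The inequality becomes $(1-a)\operatorname{Tr}\Phi(P)\le\operatorname{Tr}\Phi(P)-a\operatorname{rank}\Phi(P)$. $\square$

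Two examples mark the limits of Theorem 3.1. First, 2-positivity cannot be dropped from (d). The map $\Phi(X\oplus Y)=X+Y^{T}$ on $\mathbb M_2\oplus\mathbb M_2$ satisfies (2). For the matrix units $X=E_{12}$ and $Y=E_{21}$, with $f(t)=t$ and the operator norm, (3) would read $4\le1$.

Second, (c) does not imply (b) for every individual symmetric norm. On $\mathbb M_3$ take $\|X\|=\max\{s_1(X),\frac12\operatorname{Tr}|X|\}$. The map $\Phi(x,y)=\operatorname{diag}(x,x/2,2y)$ on $\mathbb C\oplus\mathbb C$ satisfies (c). Yet for $A=(2,1/2)$ and $f(t)=\min\{t,1\}$, we find $\|f(\Phi(A))\|=3/2$ and $\|\Phi(f(A))\|=5/4$.

Finally, let $\mathcal H$ be an infinite dimensional Hilbert space. For a bounded operator $X$ on $\mathcal H$, define
$$s_j(X)=\sup_{\dim\mathcal V=j}\ \min_{h\in\mathcal V,\ \|h\|=1}\|Xh\|.$$
The norms $\|\cdot\|_{p,k}$ then make sense for all integers $k\ge1$. For a continuous concave function $f$, the spectral theorem gives $s_j(f(|X|))=f(s_j(X))$. Here $\operatorname{supp}B$ is the projection onto the closure of the range of $B$.

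**Corollary 3.6.** *Let $\Phi$ be a positive linear map from a von Neumann algebra $\mathcal M$ to the bounded operators on $\mathcal H$. For each norm $\|\cdot\|_{p,k}$, statements (a), (b) and (c) remain equivalent, provided the functions $f$ are continuous and $P$ runs over all projections of $\mathcal M$.*

**Proof.** We have $s_j(\Phi(P))>0$ exactly when $j\le\operatorname{rank}\Phi(P)$. So, for small $\varepsilon$, the function of Step 1 satisfies $\|f(\Phi(P))\|=\|\operatorname{supp}\Phi(P)\|$, and (b) implies (c) as before.

Assume (c). Both sides of (1) are norm continuous in $N$. By the spectral theorem we may therefore suppose that $N=\sum z_iP_i$, with finitely many non-zero projections $P_i$ of sum $I$.

Write $X_{\mathcal F}$ for the compression of $X$ to a finite dimensional subspace $\mathcal F$. Then $s_j(X_{\mathcal F})$ increases to $s_j(X)$ as $\mathcal F$ increases, as one sees by taking $\mathcal F\supset\mathcal V+X\mathcal V$. Also, compression does not increase rank. Hence, given $c>1$, for all large enough $\mathcal F$ the map $X\mapsto c\,\Phi(X)_{\mathcal F}$ satisfies (c) on the span of the $P_i$, which is a copy of $\mathbb C\oplus\cdots\oplus\mathbb C$. By Theorem 3.1,
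$$\|f(|\Phi(N)_{\mathcal F}|)\|\le\|f(|c\,\Phi(N)_{\mathcal F}|)\|\le c\,\|\Phi(f(|N|))\|.$$
Letting $\mathcal F$ increase and then $c\to1$ gives (a). $\square$

For the operator norm and $\Phi\ne0$, condition (c) says that every non-zero $\Phi(P)$ has norm at least one. This holds for sums of invertible expansive congruences, so Corollary 3.6 also contains the infinite dimensional version of Theorem 2.1 given in [7].
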